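# Lee–Yang zeros and five-dimensional instanton sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the BPS multiplicities $c_{n,m}$ that weight the one-loop sum of five-dimensional SU(2) gauge theory on a circle, engineered by local $\mathbb P^1\times\mathbb P^1$. We prove that, at every fixed charge $n+m$, their generating polynomial in the instanton fugacity has only real and simple zeros, separated by explicit points defined through the dilogarithm. In particular the Euler characteristics of the brane moduli spaces are strictly log-concave at fixed charge. As an application we obtain a growth law for $c_{n,m}$ that is uniform in the ratio $n/m$.

## 1. Introduction

The genus zero Gopakumar–Vafa invariants $c_{n,m}$ of the canonical bundle over $\mathbb F_0=\mathbb P^1\times\mathbb P^1$ appear in several roles:

1. as the coefficients of the worldsheet instanton sum that engineers SU(2) gauge theory [1];
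2. as spin-weighted counts of five-dimensional BPS particles [2,3];
3. as Euler characteristics of moduli spaces of wrapped branes [2,4];
4. as the source, through their growth in $m$, of the four-dimensional instanton expansion [1,5].

Let $Q_b=e^{-T_b}$ and $Q_f=e^{-T_f}$, where $T_b,T_f$ are the sizes of the base and the fiber. The instanton part of the prepotential is
$$
\mathcal F=\sum c_{n,m}\,{\rm Li}_3(Q_b^nQ_f^m)=\sum N_{n,m}Q_b^nQ_f^m ,\tag{1.1}
$$
where $N_{n,m}=N_{m,n}$ are the Gromov–Witten invariants. Lawrence and Nekrasov [2] recognized (1.1) as a one-loop sum in five dimensions and argued that its weights are Euler characteristics. In its present form the statement is $c_{n,m}=-\chi(\mathcal M_{n,m})$, where $\mathcal M_{n,m}$ parametrizes stable one-dimensional sheaves on $\mathbb F_0$ of class $(n,m)$ and holomorphic Euler characteristic one. This is now a theorem, together with its extension to all genera, by the work of Zhao [6] and the toric GW/DT correspondence [7]. Divisibility properties of $\chi(\mathcal M_{n,m})$ have also been proved [8].

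Less is known about how the weights compare with one another. Any given $c_{n,m}$ can be computed from mirror symmetry [9] or from instanton counting [10]. The enhanced SU(2) flavor symmetry [11] predicts that they are unimodal at fixed $n+m$. At fixed $n$ one has
$$
c_{n,m}\sim\gamma_n\,m^{4n-3}\qquad(m\to\infty),\tag{1.2}
$$
a law assumed in [1,2] and derived from instanton counting in [5]. In one-parameter models the growth at large degree $d$ is instead set by the conifold point, with a prefactor $d^{-3}\log^{-2}d$ [12].

We will prove an exact constraint on the weights that holds in every degree. The integer $d=n+m$ measures electric charge, and $z=Q_b/Q_f$ is the instanton fugacity. Define
$$
C_d(z)=-\sum_n c_{n,d-n}z^n,\qquad p_d(z)=-\frac{d^3}{2}\sum_n N_{n,d-n}z^n .
$$
The known values $c_{0,m}=-2\delta_{m,1}$ and $c_{1,m}=-2(m+1)$ [1,9] give $p_d=1+d^4z+\dots+z^d$. For $d\ge2$ they show that $C_d$ vanishes at the origin and has leading term $2d\,z^{d-1}$. Let ${\rm Ti}_2(y)=\int_0^y\arctan v\,dv/v$, and put
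$$
\theta(r)=\frac4\pi\,{\rm Im}\,{\rm Ti}_2\big(e^{i\pi/4}\sqrt r\big).
$$
This function increases from $0$ to $\pi/2$. For each $d$ we define nodes $0=r_0<r_1<\dots<r_d=\infty$ by
$$
\theta(r_j)=\frac{\pi j}{2d}.\tag{1.3}
$$
Our main result is a theorem of Lee–Yang type [13].

**(A)** *For $d\ge1$, the polynomial $p_d$ has exactly one zero in each interval $(-r_{j+1}^2,-r_j^2)$ with $0\le j\le d-1$. For $d\ge2$, the polynomial $C_d$ has a zero at the origin and exactly one zero in each of these intervals with $1\le j\le d-2$. All these zeros are simple, and there are no others.*

For example, the tables of [9] give $C_4=8z(1+4z+z^2)$ and $C_5=10z(1+z)(1+10z+z^2)$. Applying Newton's inequalities to $C_d/z$, we find for all $n,m\ge2$
$$
\chi(\mathcal M_{n,m})^2\ \ge\ \frac{nm}{(n-1)(m-1)}\;\chi(\mathcal M_{n-1,m+1})\,\chi(\mathcal M_{n+1,m-1}).\tag{1.4}
$$
To our knowledge both (A) and (1.4) are new. Because (A) locates each zero, it also controls the weights uniformly in $n/m$, including the range between (1.2) and the conifold regime.

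**(B)** *As $n\to\infty$, uniformly in $m\ge n$ and with $d=n+m$,*
$$
-c_{n,m}=\frac{\sqrt2\,\pi^2}{d^{7/2}\sqrt{\sin(\pi n/d)}\,\log^2n}\,
\exp\Big(\frac{8d}{\pi}\int_0^{\pi n/2d}\log\cot v\,dv\Big)\Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big).
$$

Apart from the values of $c_{0,m}$ and $c_{1,m}$, the only enumerative input is the genus zero mirror theorem. The idea of testing a polynomial at points where its dominant singularities have prescribed phase is an old one; see [14] for rational generating functions. The passage from real zeros to coefficient asymptotics is Harper's method [15]. The new step is to invert the mirror map on an entire strip, using the Weyl reflection, which turns the values at the nodes into integrals of a positive function.

Section 2 collects the facts we need about the periods. Section 3 proves (A) for $p_d$, and section 4 removes the multiple covers to prove it for $C_d$. In section 5 we derive (B) and discuss the four-dimensional limit. Section 6 contains our conclusions.

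## 2. Local mirror symmetry and the gauge coupling

The material in this section is known; see [16] for the elliptic form of the periods and [17] for their conifold value. We derive it in the form we need, since the branches will matter. Angle brackets denote averages over angles, and $K(\lambda)=\int_0^{\pi/2}(1-\lambda\sin^2\phi)^{-1/2}d\phi$.

*2.1. The periods*

Let $H_1^2=H_2^2=0$ and $H=H_1+H_2$. The mirror theorem [18,9] states that
$$
I:=\sum_{k_1,k_2\ge0}\frac{(2H)_{2k_1+2k_2}\;q_1^{k_1+H_1}q_2^{k_2+H_2}}{(1+H_1)_{k_1}^2(1+H_2)_{k_2}^2}
=Q_f^{H_1}Q_b^{H_2}\Big(1-2H_1H_2\sum(n+m)N_{n,m}Q_b^nQ_f^m\Big).\tag{2.1}
$$
Set $q_1=\alpha^2/u^2$ and $q_2=\beta^2/u^2$. The terms linear in $H_i$ give the mirror map, which we write as a torus integral following [2]:
$$
Q_f=\alpha^2e^{-2A},\quad Q_b=\beta^2e^{-2A},\qquad A(u)=\big\langle\log(u-2\alpha\cos\phi_1-2\beta\cos\phi_2)\big\rangle .\tag{2.2}
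$$

For $\xi\notin(-\infty,1]$ define the principal branches
$$
g(\xi)=\big\langle(\xi-\cos\phi)^{-1/2}\big\rangle,\qquad \sigma(\xi)=\sqrt2\,K\big(\tfrac{1-\xi}2\big)\big/g(\xi).
$$
Both $g$ and $g\sigma$ are annihilated by the Legendre operator $\partial_\xi(\xi^2-1)\partial_\xi+\frac14$. At large $\xi$ we have $g=\xi^{-1/2}F(\xi^{-2})$ with $F={}_2F_1(\frac14,\frac34;1;\cdot)$, and $\sigma-\log8\xi$ is a power series in $\xi^{-2}$ without constant term. The Wronskian gives $\sigma'=1/((\xi^2-1)g^2)$.

We claim that, with $\xi=(u^2-4\alpha^2-4\beta^2)/8\alpha\beta$ and $u$ large,
$$
\frac{dA}{du}=\frac{g(\xi)}{\sqrt{8\alpha\beta}},\qquad
\sigma(\xi)=2A-\log\alpha\beta-2\sum_{d\ge1}\frac{\alpha^{2d}}{d}\,p_d(\beta^2/\alpha^2)\,e^{-2dA}.\tag{2.3}
$$
Thus $\sigma$ is the effective gauge coupling, up to normalization.

To see this, let $D_i=q_i\partial_{q_i}$ and $D=D_1+D_2$. Then $DI=H(\varpi+H_1\varpi_1+H_2\varpi_2)$, where $\varpi=uA'(u)$ and $\varpi_i-\varpi\log q_i$ is a power series without constant term. The recursion for the coefficients shows that $\varpi$ and $\varpi_i$ are annihilated by $\mathcal L_i=D_i^2-q_i(2D+1)(2D+2)$ for $i=1,2$, and that solutions of this form are unique. On the functions
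$$
v_k=(q_1q_2)^k(1-4q_1-4q_2)^{-2k-1/2}=(q_1q_2)^{-1/4}(8\xi)^{-2k-1/2},\qquad k\in\mathbb C,
$$
direct differentiation gives $\mathcal L_iv_k=k^2v_k-4(4k+1)(4k+3)v_{k+1}$. This is one quarter of the action of the Legendre operator on the power of $8\xi$. By uniqueness, $\varpi=(64q_1q_2)^{-1/4}g$ and $\varpi_1+\varpi_2=-2\sigma\varpi$. Finally, $D$ acts on the right side of (2.1) as $\varpi\,(Q_b\partial_{Q_b}+Q_f\partial_{Q_f})$. Comparing coefficients of $H_1H_2$ gives (2.3).

*2.2. Analytic continuation*

Put $K_\pm=K(\frac{1\pm\xi}2)$ and $\nu=K_+/K_-$. For ${\rm Im}\,\xi<0$ we have
$$
g=\frac{\sqrt2}{\pi}(K_++iK_-),\qquad \sigma=\frac{\pi}{\nu+i},\tag{2.4}
$$
as one checks by splitting the integral for $g$ when $-1<\xi<1$. These formulae continue $g$ and $\sigma$ through $(-1,1)$ to the cut plane $\mathcal C=\mathbb C\setminus\{\xi\in\mathbb R:|\xi|\ge1\}$. We need three properties of this continued branch.

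First,
$$
0<\arg g<\pi/2\quad\text{on }\mathcal C.\tag{2.5}
$$
For ${\rm Im}\,\xi\le0$ this is clear from the integral defining $g$. For ${\rm Im}\,\xi>0$, the integral defining $K$ shows that $K_+$ and $iK_-$ both lie in the open first quadrant.

Second, $i\nu$ is the inverse of the modular lambda function, evaluated at $\lambda=(1-\xi)/2$. Its classical mapping properties [19] are as follows. We have ${\rm Re}\,\nu>0$ and $|{\rm Im}\,\nu|<1$. The sign of ${\rm Im}\,\nu$ is that of ${\rm Im}\,\xi$, and the sign of $|\nu|-1$ is that of ${\rm Re}\,\xi$. Moreover
$$
\lambda=16\mathfrak q\prod_{k\ge1}\Big(\frac{1+\mathfrak q^{2k}}{1+\mathfrak q^{2k-1}}\Big)^8,\qquad \mathfrak q=e^{-\pi\nu}.\tag{2.6}
$$
For the shifted coupling $S=\sigma+i\pi/2$, equation (2.4) gives
$$
\frac\pi2-{\rm Im}\,S=\frac{\pi(1+{\rm Im}\,\nu)}{|\nu+i|^2}>0,\qquad
{\rm Im}\,S=\frac\pi2\,\frac{|\nu|^2-1}{|\nu+i|^2}.\tag{2.7}
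$$
Hence ${\rm Im}\,S>0$ when ${\rm Re}\,\xi>0$. This last inequality also holds on the principal branch. Indeed, the two branches agree in the lower half-plane, so reflection in the real axis gives $|{\rm Im}\,\sigma|<\pi/2$ for ${\rm Re}\,\xi>0$.

Third, the logarithmic expansion of $K$ [19] gives, for $|\lambda|<1$ and $|\arg\lambda|<\pi$,
$$
g=\frac1{\sqrt2\,\pi}\sum_{k\ge0}\frac{(1/2)_k^2}{k!^2}\lambda^k\Big(\log\frac{16}\lambda+i\pi-\delta_k\Big),\qquad 0\le\delta_k<\log16.\tag{2.8}
$$
On either branch, $g$ grows logarithmically and $\sigma\to0$ as $\xi\to1$.

*2.3. The conifold locus*

Take $\alpha=1$ and $u=2+2\beta$. Doing one integral in (2.2) gives $A=\langle2\,{\rm arcsinh}(\sqrt\beta\,|\sin\phi|)\rangle$, so that $\beta\,dA/d\beta=\frac2\pi\arctan\sqrt\beta$ along this locus. Therefore
$$
A(2\alpha+2\beta)=\log\alpha+W(\beta^2/\alpha^2),\qquad W(z)=\frac4\pi{\rm Ti}_2(z^{1/4}).\tag{2.9}
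$$
This continues analytically to $\beta/\alpha=ir$. Write $W(-r^2+i0)=w(r)+i\theta(r)$. The identity ${\rm Ti}_2(y)-{\rm Ti}_2(1/y)=\frac\pi2\log y$ gives
$$
w(1/r)=w(r)-\log r,\qquad\theta(1/r)=\pi/2-\theta(r).\tag{2.10}
$$

With $y=\sqrt r$ we have $y\,d\theta/dy=\frac2\pi{\rm artanh}\frac{\sqrt2y}{1+y^2}>0$. The derivative of this artanh is $\sqrt2(1-y^2)/(1+y^4)\le\sqrt2$. Setting $\kappa=2\sqrt2/\pi$, we obtain
$$
\theta(r)\le\kappa\sqrt r\qquad\text{for all }r>0.\tag{2.11}
$$
For $r\le1$ the Taylor series are
$$
w=\kappa\sqrt r\Big(1+\frac r9-\frac{r^2}{25}-\frac{r^3}{49}+\cdots\Big),\qquad
\theta=\kappa\sqrt r\Big(1-\frac r9-\frac{r^2}{25}+\frac{r^3}{49}+\cdots\Big),
$$
with signs alternating in pairs. Thus
$$
w(r)\ge\kappa\sqrt r\,(1+r/20),\qquad\theta(r)\ge0.84\,\kappa\sqrt r\qquad(r\le1).\tag{2.12}
$$
Finally, Cauchy's formula for $W'$ in the plane cut along the negative axis gives
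$$
\int_0^\infty\frac{t}{t+r^2}\,d\theta(r)=\pi tW'(t)=\arctan t^{1/4}\qquad(t>0).\tag{2.13}
$$

## 3. The instanton sum at negative fugacity

Now take $\alpha=a$ and $\beta=ib$, with $a,b>0$. Write $r=b/a$, $\theta=\theta(r)$ and $u=X+iY$, so that
$$
\xi=\frac{2XY-i(X^2-Y^2-4a^2+4b^2)}{8ab}.\tag{3.1}
$$
The conifold points are the corners $\pm2a\pm2ib$ of a rectangle. At the corner $u_c=2a+2ib$ we have $\xi=1$ and $A=x_c+i\theta$, where $x_c=\log a+w(r)$.

*3.1. Inverting the mirror map*

We claim that $u(A)$ continues from large ${\rm Re}\,A$ to the whole strip $|{\rm Im}\,A|\le\theta$.

For $X>2a$, the integral over $\phi_2$ in (2.2) gives
$$
f(u):=A(u)-\log b=\Big\langle{\rm arcsinh}\,\frac{u-2a\cos\phi}{2b}\Big\rangle .\tag{3.2}
$$
This formula is holomorphic wherever $|X|>2a$ or $|Y|<2b$, and there ${\rm Re}\,f'>0$. The function $f$ is real on the real axis. It is also odd, which is the Weyl reflection.

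By (3.1), a point with $\xi\notin\mathcal C$ has $|X|\ge2a$ and $|Y|\ge2b$. So the relation $f'=e^{-i\pi/4}g(\xi)/\sqrt{8ab}$, with the branch (2.4), continues $f$ to the vertical strip $|X|<2a$. By (2.5),
$$
|\arg f'|<\pi/4\qquad(|X|<2a).\tag{3.3}
$$
Thus $f$ is holomorphic, with ${\rm Re}\,f'>0$, off the four rays $X=\pm2a$, $|Y|\ge2b$. The function $S$ is holomorphic on the same domain, even, and real on the real axis. Both are continuous at the corners.

In the open first quadrant ${\rm Re}\,\xi>0$. There $S$ is on the branch (2.4) if $X<2a$, and on the principal branch if $X>2a$. In either case section 2.2 gives
$$
{\rm Im}\,S>0\qquad(X,Y>0).\tag{3.4}
$$

On each vertical line, ${\rm Im}\,f$ vanishes at $Y=0$ and increases strictly with $Y$. It reaches the value $\theta$ in each of three cases:

- If $|X|>2a$, it tends to $\pi/2>\theta$, by (3.2).
- If $|X|=2a$, it equals $\theta$ at the corner.
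- If $|X|<2a$, it tends to infinity. For large $Y$ we have ${\rm Im}\,\xi>0$, so $|g|\ge\frac{\sqrt2}\pi|K_+|\gtrsim|\xi|^{-1/2}$, and (3.3) gives ${\rm Re}\,f'\gtrsim1/Y$.

Each level set ${\rm Im}\,f=c$ with $|c|\le\theta$ is therefore a graph over the $X$-axis. The graph is continuous even at a corner, because $f$ has continuous boundary values on both sides of each ray, and ${\rm Im}\,f$ increases strictly along them.

Along each graph, $d\,{\rm Re}f/dX=|f'|^2/{\rm Re}f'>0$ away from the corners, and ${\rm Re}f\to\pm\infty$ as $X\to\pm\infty$, by (3.2). So $A$ maps the union of these graphs properly and bijectively onto the strip $|{\rm Im}\,A|\le\theta$. This proves the claim.

We may now regard $S$ as a function of $A$, holomorphic inside the strip and continuous on its closure. For large ${\rm Re}\,A$, equation (2.3) reads
$$
S(A)=2A-\log ab-2\sum_{d\ge1}\frac{a^{2d}}d\,p_d(-r^2)\,e^{-2dA}.\tag{3.5}
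$$
Since $S$ is even about $A=\log b$, it also grows only linearly as ${\rm Re}\,A\to-\infty$.

Let $h(x)={\rm Im}\,S(x+i\theta)$. This is real analytic for $x>x_c$. A value $x<x_c$ corresponds to a point with $X<2a$ and $Y>0$. If $X\ge0$, then $h(x)<\pi/2$ by (2.7). If $X<0$, then $h(x)<0$, by (3.4) and the symmetry $S(-\bar u)=\overline{S(u)}$. Hence
$$
h(x)<\pi/2\qquad\text{for all }x<x_c.\tag{3.6}
$$

*3.2. A positive integral for the values at the nodes*

Repeat the construction with $a$ and $b$ exchanged, and call the resulting functions $\tilde S$ and $\tilde h$. By (2.10), the new strip has half-width $\pi/2-\theta$, and $x_c$ is unchanged. Since $z^dp_d(1/z)=p_d(z)$, the series (3.5) equals $i\pi+\tilde S(A-i\pi/2)$ for $\theta\le{\rm Im}\,A\le\pi-\theta$ and large ${\rm Re}\,A$. So the two strips together cover one period. On their common edge $h+\tilde h=\pi$ for large $x$, and by analyticity this holds for all $x>x_c$.

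Now suppose that $r=r_j$ is a node, with $1\le j\le d-1$. Then $e^{2dA}=(-1)^je^{2dx}$ on all three lines $A=x-i\theta$, $A=x+i\theta$ and $A=x+i(\pi-\theta)$. For large $x_0$, consider
$$
J=\int_{x_0-i\theta}^{x_0+i(\pi-\theta)}S(A)\,e^{2dA}\,dA .
$$
Integrating (3.5) term by term gives
$$
J=-\frac{2\pi i}{d}\,a^{2d}p_d(-r^2)+2\pi i\,(-1)^j\int_{-\infty}^{x_0}e^{2dx}dx .
$$
On the other hand, we can push the contour to ${\rm Re}\,A=-\infty$ in each strip separately. The functions $S$ and $\tilde S$ take conjugate values on opposite edges of their strips, so
$$
J=2i\,(-1)^j\int_{-\infty}^{x_0}(h+\tilde h)\,e^{2dx}dx .
$$
Comparing the two expressions, we obtain the exact formula
$$
(-1)^j\,a^{2d}p_d(-r_j^2)=\frac d\pi\int_{-\infty}^{x_c}\big(\pi-h(x)-\tilde h(x)\big)\,e^{2dx}\,dx.\tag{3.7}
$$

The integrand is positive by (3.6). So $p_d$ has sign $(-1)^j$ at $-r_j^2$ for $1\le j\le d-1$. It is also positive at $0$ and has sign $(-1)^d$ near $-\infty$. A polynomial of degree $d$ with these $d$ changes of sign has exactly one simple zero in each interval. This proves (A) for $p_d$.

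## 4. From worldsheet instantons to BPS states

Möbius inversion of (1.1) gives $\frac12d^3C_d(z)=\sum_{k|d}\mu(k)\,p_{d/k}(z^k)$. For $d\ge2$ we have $\sum_{k|d}\mu(k)=0$, so
$$
\tfrac12d^3\,C_d(z)=p_d(z)-1+R(z),\qquad R(z)=\sum_{k|d,\ k\ge2}\mu(k)\big(p_{d/k}(z^k)-1\big).\tag{4.1}
$$
We will show that $C_d$ has the same sign as $p_d$ at every node with $1\le j\le d-1$. Since $r_{d-j}=1/r_j$ and $z^dC_d(1/z)=C_d(z)$, we may assume $r=r_j\le1$. We set $a=1$ and $s=4dr/\pi$.

*4.1. A lower bound at the nodes*

We claim that
$$
\pi/2-h(x)\ge\tfrac12\qquad\text{for }x\le x_c-\kappa\sqrt r/20.\tag{4.2}
$$

Suppose that $\pi/2-h(x)<\frac12$ at some $x<x_c$. The corresponding point $u$ has $0\le X<2$. By (3.3), the level curve joining it to $u_c$ has slope less than one in absolute value, so $Y\ge\max(0,\,2r-2+X)$. Since $r\le1$, this implies $X^2-Y^2\le4-4r^2$. Thus ${\rm Im}\,\xi\ge0$ and $0\le{\rm Im}\,\nu<1$.

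The first formula in (2.7) now forces $({\rm Re}\,\nu)^2>2\pi-1$. Hence $|\mathfrak q|<7.4\times10^{-4}$, and (2.6) gives $|\lambda|<0.012$.

Write $u=u_c(1+\epsilon)$. Then
$$
|\lambda|=M|\epsilon|\,|1+\epsilon/2|,\qquad M=\frac{1+r^2}{2r}\ge1 .
$$
Both $u$ and $u_c$ lie in the first quadrant, so $|1+\epsilon/2|\ge\frac12$ and $|\epsilon|<0.024$. Substituting this back gives $\omega:=M|\epsilon|<0.0122$.

The segment $u_c(1+\tau\epsilon)$, $0<\tau\le1$, lies in $|X|<2$. On it $0.99\,\tau\omega\le|\lambda|\le0.0124$, so $L_0:=\log(16/|\lambda|)\ge7.16$. By (2.8),
$$
|g|\le0.226\sqrt{L_0^2+4\pi^2}\le0.226\,(L_0+2.76).
$$
The length of the segment, divided by $\sqrt{8r}$, is $\omega/\sqrt M\le\omega\sqrt{2r}$. Integrating $f'$ along it, we find
$$
x_c-x\le0.226\,\sqrt{2r}\;\omega\Big(\log\frac{16.2}\omega+3.76\Big)<0.043\sqrt r<\frac{\kappa\sqrt r}{20}.
$$
This proves (4.2).

Insert (4.2) into (3.7), using $\tilde h<\pi/2$ and the bound (2.12) on $x_c=w(r)$. The result is
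$$
(-1)^jp_d(-r^2)\ge\frac1{4\pi}\,e^{T(19+r)/20},\qquad T=2d\kappa\sqrt r .
$$
We have $T\ge\pi j$ by (2.11), and $T\sqrt r=\sqrt2\,s$. Also $(19+r)/20\ge\sqrt r$ for $r\le1$. Therefore
$$
(-1)^jp_d(-r_j^2)\ge\frac1{4\pi}\max\big(e^{\sqrt2\,s},\ e^{0.95\,\pi j}\big).\tag{4.3}
$$

*4.2. An upper bound for the multiple covers*

By section 3, $p_l(z)=\prod_{i=1}^l(1+z/\zeta_i)$ with $0<\zeta_1<\dots<\zeta_l$. The linear coefficient of $p_l$ gives $1/\zeta_1\le l^4$. The location of the zeros, together with (2.11), gives $\zeta_{i+1}>(\pi i/2\kappa l)^4$. We also have the product formula
$$
\prod_{i\ge1}\Big(1+\frac{v^4}{4\pi^4i^4}\Big)=\frac{\cosh v-\cos v}{v^2}.
$$
Consequently, for $t>0$,
$$
p_l(t)\le\Phi\big(8\,l\,t^{1/4}/\pi\big),\qquad
\Phi(v)=\Big(1+\Big(\frac{\pi v}8\Big)^4\Big)\frac{\cosh v-\cos v}{v^2}.\tag{4.4}
$$

The coefficients of $p_l$ are positive, and $\Phi$ is a power series in $v^4$ with positive coefficients and constant term one. So for $|z|=r^2\le1$ and $k\ge2$,
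$$
|p_{d/k}(z^k)-1|\le\Phi(2s/k)-1\le(2/k)^4\big(\Phi(s)-1\big).
$$
Since $\sum_{k\ge2}(2/k)^4<\frac43$, we conclude that
$$
|R(z)|\le\tfrac43\big(\Phi(s)-1\big).\tag{4.5}
$$
This bound holds whether or not $r$ is a node.

*4.3. Comparison of the two bounds*

By (4.1) and (4.5), the sign of $C_d(-r_j^2)$ is $(-1)^j$ as soon as the right side of (4.3) exceeds $\frac43\Phi(s)$. For odd $j$ the term $-1$ in (4.1) has the favorable sign, and it suffices to exceed $\frac43(\Phi(s)-1)-1$. Three cases cover all possibilities.

1. Let $s\ge4$. Then $\cosh s+1\le0.52\,e^s$ and $s^{-2}+(\pi/8)^4s^2\le0.028\,s^2$, so $\frac43\Phi(s)<0.02\,s^2e^s$. The inequality $e^v\ge(ev/2)^2$, with $v=(\sqrt2-1)s$, gives $e^{\sqrt2s}/4\pi>0.025\,s^2e^s$.
2. Let $s\le4$ and $j\ge2$. Then $\frac43\Phi(s)\le\frac43\Phi(4)<17$, whereas $e^{1.9\pi}/4\pi>31$.
3. Let $j=1$. By (2.12), $T\le\pi/0.84$, so $s\le T/\sqrt2<2.7$ and $\Phi(s)<2.7$. Then $\frac43(\Phi(s)-1)-1<1.3$, whereas $e^{0.95\pi}/4\pi>1.5$.

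Thus $C_d$ alternates in sign at $-r_1^2,\dots,-r_{d-1}^2$. This gives $d-2$ negative zeros. With the zero at the origin they exhaust the degree $d-1$, and the proof of (A) is complete.

## 5. Growth of the BPS multiplicities

*5.1. Positive fugacity*

Take $\alpha=1$ and $\beta=b\in(0,1]$. Put $t=b^2$, $Z=d\sqrt b$ and $\ell=\log Z$. We claim that, uniformly in $b$ as $Z\to\infty$,
$$
C_d(t)=\frac{\pi^2}{d^3\ell^2}\,e^{2dW(t)}\Big(1+O\Big(\frac{\log\ell}\ell\Big)\Big).\tag{5.1}
$$
All implied constants below are absolute.

The first quadrant of the $u$-plane is now the half-plane ${\rm Im}\,\xi>0$, where we use the principal branches. By (2.3), $d\sigma=(2+4\sum_lp_l(t)e^{-2lA})\,dA$ at large $u$. Hence
$$
2\pi\,p_d(t)={\rm Im}\int e^{2dA}d\sigma ,
$$
where the integral runs over a large quarter circle from the real axis to the imaginary axis. Collapse this contour onto the axes. The integrand is real on the imaginary axis and for $u>2+2b$, so only the segment from $u=2+2b$ to $u=0$ contributes. We split it at $u=2-2b$.

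On the first piece, $\xi$ runs from $1$ to $-1$, and the boundary values are the complex conjugates of (2.4). Thus $\sigma=\pi^2/(L-i\pi)$, where $L=\pi\nu$ decreases from $\infty$ to $0$. Let
$$
\Delta=W(t)-A=\frac{2\sqrt b}{\pi}\int_\xi^1(K_+-iK_-)\frac{d\xi}u .
$$
Then ${\rm Re}\,\Delta$ is a decreasing function of $L$. For $L\ge\pi$ we have $2\le u\le4$, $1-\xi\asymp e^{-L}$, $K_-\asymp1$ and $K_+\asymp L$. In this range
$$
2d\,{\rm Re}\,\Delta\asymp ZLe^{-L},\qquad 2d\,|{\rm Im}\,\Delta|\asymp Ze^{-L}.
$$
The first piece contributes $e^{2dW(t)}$ times
$$
{\rm Im}\int_0^\infty e^{-2d\Delta}\frac{\pi^2\,dL}{(L-i\pi)^2}.\tag{5.2}
$$

The range $L\le\ell$ contributes $O(e^{-c\ell})$ to (5.2), for some $c>0$. In the range $L\ge\ell$, the term containing ${\rm Im}\,e^{-2d\Delta}$ is bounded by a constant times
$$
\ell^{-2}\int_\ell^\infty Ze^{-L}\exp(-c\ell Ze^{-L})\,dL=O(\ell^{-3}).
$$
The remaining term is $\int_\ell^\infty{\rm Re}(e^{-2d\Delta})\,2\pi^3L(L^2+\pi^2)^{-2}dL$. Here the range $L\le\ell+2\log\ell$ contributes $O(\ell^{-3}\log\ell)$, and beyond it $e^{-2d\Delta}=1+O(1/\ell)$. So (5.2) equals $\pi^3\ell^{-2}(1+O(\log\ell/\ell))$.

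On the second piece, $\xi\le-1$ and $\sigma=i\pi+\sigma(|\xi|)$. Also $A=\langle{\rm arccosh}(\frac u2-b\cos\phi)\rangle=iy$ is imaginary, with $dy=\sqrt{2b}\,g(|\xi|)\,d|\xi|/u$. The contribution is $\int\psi(y)\sin(2dy)\,dy$, where
$$
\psi=\frac{d\sigma}{dy}=\frac{u}{\sqrt{2b}\,(\xi^2-1)\,g(|\xi|)^3}.
$$
Comparing Taylor coefficients gives $(1-v)F'(v)\le\frac3{16}F(v)$ on $[0,1)$, so $(1-v)F(v)^3$ decreases. Therefore $(\xi^2-1)g(|\xi|)^3$ increases with $|\xi|$, and $\psi$ is a positive decreasing function of $y$. By the second mean value theorem, the contribution is at most twice the increase of $\sigma$ over the first $1/d$ of the range of $y$. Over that stretch $u\le2$, so $\int g\,d|\xi|\le\sqrt2/Z$. Thus $|\xi|$ stays bounded, and the contribution is $O(1)$.

Finally, ${\rm Ti}_2(v)\ge8v/9$ on $[0,1]$, so $2dW(t)\ge64Z/9\pi$. By (4.5), $R(t)=O(Z^2e^{4Z/\pi})$. The second piece and the multiple covers are therefore exponentially smaller than the first piece, and (5.1) follows from (4.1).

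*5.2. Extracting the coefficients*

By (A), $C_d(z)=2d\,z\prod_{i=1}^{d-2}(z+\zeta_i)$, where now $r_i^2<\zeta_i<r_{i+1}^2$. So the numbers $-c_{k,d-k}\,t^k/C_d(t)$ are the probabilities $P(k)$ for one plus a sum of independent Bernoulli variables, with means $t/(t+\zeta_i)$. For such a sum, with mean $E$ and variance $V$, the local limit theorem [15] states that
$$
\Big|\sqrt{2\pi V}\,P(k)-e^{-(k-E)^2/2V}\Big|\le\frac{\rm const}{\sqrt V}\tag{5.3}
$$
for all $k$, with an absolute constant.

The nodes are equally spaced in $\theta$. Hence $E$ and $V$ are Riemann sums of functions with total variation at most one, up to bounded end terms. Equation (2.13) and its derivative give
$$
E=\frac{2d}\pi\arctan t^{1/4}+O(1),\qquad V=\frac d{2\pi}\,\frac{t^{1/4}}{1+t^{1/2}}+O(1).
$$
The errors are bounded independently of $d$ and $t$, which is the source of the uniformity in (B).

Given $n\le m$, choose $t^{1/4}=\tan(\pi n/2d)\le1$. Then
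$$
E=n+O(1),\qquad V=\frac d{4\pi}\sin\frac{\pi n}d+O(1)\asymp n,\qquad\ell=\log n+O(1).
$$
By (5.3), $-c_{n,m}=C_d(t)\,t^{-n}(2\pi V)^{-1/2}(1+O(n^{-1/2}))$. We substitute (5.1) and use
$$
2dW(t)-n\log t=\frac{8d}\pi\int_0^{\pi n/2d}\log\cot v\,dv ,
$$
which follows by differentiating ${\rm Ti}_2(\tan v)-v\log\tan v$. The result is (B).

*5.3. The four-dimensional limit*

Since (B) is uniform, we may send $m\to\infty$ first. This gives the large-order behavior of the constants in (1.2):
$$
\gamma_n\sim-\frac{\sqrt2\,\pi^{3/2}}{\sqrt n\,\log^2n}\Big(\frac{2e}{\pi n}\Big)^{4n}.
$$
Expanding $\log\cot v=-\log v-v^2/3-\cdots$, we find for $n\to\infty$ and $n/m\to0$
$$
c_{n,m}=\gamma_n\,(n+m)^{4n-3}\exp\Big(-\big(\tfrac{\pi^2}9+o(1)\big)\frac{n^3}{m^2}+o(1)\Big).
$$
In this regime, the ratio of the two sides of (1.2) tends to one exactly when $n=o(m^{1/2})$. If $m$ is replaced by the charge $n+m$, the range extends exactly to $n=o(m^{2/3})$.

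The Lee–Yang property also survives the limit. By (1.2) and (4.4), the polynomials $p_d(z/d^4)$ converge locally uniformly to $1-\frac12\sum_{n\ge1}\gamma_nz^n$. By Hurwitz's theorem, this entire function has only real negative zeros.

## 6. Conclusions

The one-loop interpretation of [2] identifies the weights of the instanton sum as Euler characteristics. We have shown that at every fixed charge these weights are the coefficients of a real-rooted polynomial. Equivalently, the instanton number at fixed charge is distributed as a sum of independent two-state variables, whose parameters are fixed to within one node spacing by the conifold value of the mirror map. Log-concavity and the uniform growth law follow from this description.

Our proof is limited to genus zero and to $\mathbb F_0$. The sign in (3.7) comes from the mapping properties of the modular lambda function, and other local del Pezzo surfaces would need a substitute for them. We have also not decided whether the Lee–Yang property holds at higher genus, or for the generating function in $m$ at fixed instanton number. Finally, (1.4) is a statement about the topology of smooth projective varieties, and it would be useful to have a proof that works directly with their cohomology.

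## References

[1] S. Katz, A. Klemm and C. Vafa, "Geometric engineering of quantum field theories", hep-th/9609239.

[2] A. Lawrence and N. Nekrasov, "Instanton sums and five-dimensional gauge theories", hep-th/9706025.

[3] R. Gopakumar and C. Vafa, "M-theory and topological strings I, II", hep-th/9809187, hep-th/9812127.

[4] S. Katz, "Genus zero Gopakumar–Vafa invariants of contractible curves", J. Diff. Geom. **79** (2008) 185.

[5] Y. Konishi and K. Sakai, "Asymptotic form of Gopakumar–Vafa invariants from instanton counting", hep-th/0311220.

[6] L. Zhao, "The GV/PT correspondence for local del Pezzo surfaces" (also titled "Gopakumar–Vafa invariants and Macdonald formula II"), arXiv:2609.17244.

[7] D. Maulik, A. Oblomkov, A. Okounkov and R. Pandharipande, "Gromov–Witten/Donaldson–Thomas correspondence for toric 3-folds", Invent. Math. **186** (2011) 435.

[8] L. Zhao, "Two proofs of the Choi–van Garrel–Katz–Takahashi conjecture", arXiv:2612.04048.

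[9] T.-M. Chiang, A. Klemm, S.-T. Yau and E. Zaslow, "Local mirror symmetry: calculations and interpretations", hep-th/9903053.

[10] N. Nekrasov, "Seiberg–Witten prepotential from instanton counting", hep-th/0206161; A. Iqbal and A.-K. Kashani-Poor, "Instanton counting and Chern–Simons theory", hep-th/0212279.

[11] N. Seiberg, "Five dimensional SUSY field theories, non-trivial fixed points and string dynamics", hep-th/9608111; V. Mitev, E. Pomoni, M. Taki and F. Yagi, "Fiber-base duality and global symmetry enhancement", arXiv:1411.2450.

[12] P. Candelas, X. de la Ossa, P. Green and L. Parkes, Nucl. Phys. **B359** (1991) 21; A. Klemm and E. Zaslow, "Local mirror symmetry at higher genus", hep-th/9906046.

[13] T. D. Lee and C. N. Yang, Phys. Rev. **87** (1952) 410.

[14] T. Forgács and K. Tran, "Polynomials with rational generating functions and real zeros", J. Math. Anal. Appl. **443** (2016) 631.

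[15] L. H. Harper, Ann. Math. Statist. **38** (1967) 410; J. Pitman, "Probabilistic bounds on the coefficients of polynomials with only real zeros", J. Combin. Theory A **77** (1997) 279, which states the bound (5.3), due to Platonov.

[16] M. Aganagic, V. Bouchard and A. Klemm, "Topological strings and (almost) modular forms", hep-th/0607100; B. Le Floch, B. Pioline and R. Raj, "BPS dendroscopy on local $\mathbb P^1\times\mathbb P^1$", arXiv:2412.07680.

[17] R. Kashaev, M. Mariño and S. Zakany, "Matrix models from operators and topological strings, 2", arXiv:1505.02243, appendix B.

[18] A. Givental, "A mirror theorem for toric complete intersections", alg-geom/9701016; T. Coates and A. Givental, "Quantum Riemann–Roch, Lefschetz and Serre", Ann. Math. **165** (2007) 15.

[19] L. Ahlfors, *Complex Analysis*, 3rd ed., chapter 7; *NIST Digital Library of Mathematical Functions*, §§19.12 and 23.15–23.17.
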